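\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Exact false discovery control for pairwise comparisons]{Exact false discovery
control of the Benjamini--Hochberg procedure for pairwise comparisons of many groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini and Yekutieli asked whether the Benjamini--Hochberg procedure controls the false
discovery rate when all pairs of $m$ normal means are compared. We prove that it does,
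Studentized or not, once $m$ exceeds a constant depending only on the level $\alpha$ and on
the imbalance of the design. For every configuration of the means, the directional false
discovery rate is then less than $\frac{\alpha}{2}(1+q_0/q)$, where $q_0/q$ is the proportion
of tied pairs. The bound has no error term and is asymptotically attained. Without normality,
we show that the asymptotic theorem of Liu, Leung and Shao holds with no condition on the
signals, even for the false discovery proportion, and that three moments suffice for
$\log m=o(n^{1/3})$. Exact control for a small number of groups remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider $m$ independent samples, the $i$th consisting of $n_i$ i.i.d.\ observations $X_{ki}$
with mean $\mu_i$ and variance $\sigma_i^2$. We wish to test the $q=\binom m2$ hypotheses
\begin{equation}\label{eq:hyp}
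H_{ij}:\ \mu_i=\mu_j,\qquad 1\le i<j\le m,
\end{equation}
and to report the sign of $\mu_i-\mu_j$ with each rejection. A rejection is a
\emph{directional error} if the reported sign is wrong or if $\mu_i=\mu_j$. The
\emph{directional false discovery proportion} is
\[
dFDP=\frac{\#\{\text{directional errors}\}}{\#\{\text{rejections}\}\vee1},
\]
and its expectation is the directional false discovery rate, $dFDR$. The latter is at least
the ordinary false discovery rate (FDR). We write $q_0$ for the number of true hypotheses in
\eqref{eq:hyp}.

The step-up procedure of \citet{BH}, henceforth BH, was recommended for \eqref{eq:hyp} by
\citet{WJT}. Their simulations suggested that $dFDR\le\alpha/2$ at nominal level $\alpha$ when
the means are distinct. For independent statistics, \citet{BY05} proved a bound that in our
notation reads
\begin{equation}\label{eq:target}
dFDR\le\frac\alpha2\Bigl(1+\frac{q_0}{q}\Bigr).
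\end{equation}
For pairwise comparisons, \eqref{eq:target} would give both the Williams--Jones--Tukey bound
and $FDR\le\alpha$. Whether $FDR\le\alpha$ holds for normal means, with or without
Studentization, was posed as an open problem by \citet{BY01}. Their positive dependence
condition fails here; see \citet{Yek}, who also obtained partial results under the complete
null hypothesis.

The closest earlier work is that of \citet{LLS}. They proved \eqref{eq:target} up to a term
$o(1)$, together with the corresponding statement for the $dFDP$. They do not assume normality,
but $m$ may grow only polynomially in the sample size, and some standardized difference of
means must exceed a multiple of $\sqrt{\log m}$.

Recent results show that the question cannot be answered by a theorem on general Gaussian
vectors. \citet{Dob} found correlated two-sided Gaussian tests for which BH exceeds its level,
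and \citet{Lei} showed that $FDR/\alpha$ can be of order $\sqrt{\log(1/\alpha)}$. In the other
direction, \citet{Wei} proved $FDR\le u\{1+\log(1/u)\}$ for $u=e\alpha q_0/q<1$, under
arbitrary correlation with known variances. Under the complete null, \citet{Zhang} proved exact
control at levels below a threshold that depends on the number of tests.

We prove \eqref{eq:target} itself for normal data, at any fixed level, for all means and all
sufficiently large $m$ (Theorem~\ref{thm:exact}). The obstacle is that pulling two sample
means apart can move one of them towards a third and destroy a rejection. This lowers the BH
cutoff and may destroy many more. As a result, one pair can contribute more than its share to
\eqref{eq:target} (Proposition~\ref{prop:sharp}). However, the same move also creates
rejections. We show that, when signals are sparse, the total gain exceeds the total loss by a
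power of $m$. In the setting of \citet{LLS}, we also remove the signal condition and allow
exponentially many groups (Theorem~\ref{thm:asym}).

\subsection{Organization and notation}
Section~\ref{sec:main} states the results and reduces the two theorems to estimates proved in
Sections~\ref{sec:sparse} and~\ref{sec:ulln}. Section~\ref{sec:examples} gives two examples,
and Section~\ref{sec:disc} describes what remains open. The standard inequalities we use are
stated in Appendix~\ref{app:tech}.

We put $L=\log m$ and $\tau_r=\alpha r/(2q)$. The standard normal density and upper tail are
$\phi$ and $\bP$. Positive constants $c,C$ may change from line to line. They, and all
asymptotic notation, depend only on $\alpha$ and on the constants and rates in the assumptions
in force. In particular, every estimate is uniform in the means and in any auxiliary indices.
In the proofs of the two theorems, $m$ is taken large. We write $a\preceq b$ for
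$a\le m^{o(1)}b$. A quantity is \emph{negligible} if it is $O(m^{-A})$ for every $A$. An event
holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible
probability. Polynomially many such events hold simultaneously w.o.p.

\section{Main results}\label{sec:main}

Let $T_{ij}=-T_{ji}$ be a statistic for $H_{ij}$, and let $F_{ij}=F_{ji}$ be a reference
distribution function with $F_{ij}(-t)=1-F_{ij}(t)$. Fix $\alpha\in(0,1)$.

\begin{definition}[BH with sign declarations]\label{def:BH}
Put $p_{ij}=2\{1-F_{ij}(|T_{ij}|)\}$ for $i<j$. Let $R$ be the largest $r\in\{0,\dots,q\}$
such that at least $r$ of the $p_{ij}$ are at most $\alpha r/q$. Reject the $R$ hypotheses
with $p_{ij}\le\alpha R/q$, and report the sign of $T_{ij}$ for each of them.
\end{definition}

\begin{assumption}[Normal model]\label{as:normal}
The sample means $\bar X_i\sim N(\mu_i,\sigma^2v_i)$ are independent, the $v_i$ are known, and
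$\max_iv_i\le\kappa\min_iv_i$. Either $\hat\sigma=\sigma$ is known, in which case we put
$\nu=\infty$, or $\nu\hat\sigma^2/\sigma^2\sim\chi^2_\nu$ is independent of the $\bar X_i$,
with $\nu\ge m$. The statistics are
\[
T_{ij}=\frac{\bar X_i-\bar X_j}{\hat\sigma\sqrt{v_i+v_j}},
\]
and $F_{ij}$ is the $t_\nu$ distribution function (standard normal if $\nu=\infty$).
\end{assumption}

This covers the classical one-way layout with a pooled variance estimate, where $v_i=1/n_i$
and $\nu=\sum_i(n_i-1)\ge m$ if every $n_i\ge2$. It also covers known unequal variances.

\begin{theorem}[Exact control]\label{thm:exact}
For every $\alpha\in(0,1)$ and $\kappa\ge1$ there is $m_0=m_0(\alpha,\kappa)$ such that, under
Assumption~\ref{as:normal}, for all $m\ge m_0$ and all $\mu\in\mathbb R^m$,
\[
dFDR<\frac\alpha2\Bigl(1+\frac{q_0}{q}\Bigr).
\]
In particular $FDR<\alpha$, and $dFDR<\alpha/2$ if the means are distinct.
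\end{theorem}

The sample sizes need not grow with $m$. The next proposition shows that the bound cannot be
lowered, and that the familiar bound $\alpha q_0/q$ for the ordinary FDR is false here.

\begin{proposition}\label{prop:sharp}
Let Assumption~\ref{as:normal} hold with $\sigma=1$ known and all $v_i=1$.
\begin{enumerate}
\item[(i)] For each $p\in[0,1]$ there are mean vectors with $q_0/q\to p$ and
$dFDR\to\alpha(1+p)/2$ as $m\to\infty$.
\item[(ii)] For every $m\ge3$ and $\alpha\in(0,1)$ there is a mean vector with
$FDR>\alpha q_0/q$.
\end{enumerate}
\end{proposition}

For non-normal data we use the sample variances $\hat\sigma_i^2$ and the statistics
\begin{equation}\label{eq:welch}
T_{ij}=\frac{\bar X_i-\bar X_j}{\sqrt{\hat\sigma_i^2/n_i+\hat\sigma_j^2/n_j}},
\end{equation}
with the conventions $0/0=0$ and $x/0=\pm\infty$ otherwise. Let $n=\min_in_i$ and let
$m\to\infty$.

\begin{assumption}[Balance]\label{as:bal}
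For all $i,j$, $\sigma_i^2/\sigma_j^2\le\kappa$ and $n_i/n_j\le\kappa$.
\end{assumption}

\begin{assumption}[Moments and growth]\label{as:mom}
For some $\beta\in(0,1]$ and $K<\infty$,
$\max_i\E|(X_{1i}-\mu_i)/\sigma_i|^{2+\beta}\le K$ and $\log m=o(n^{\beta/(2+\beta)})$.
\end{assumption}

\begin{assumption}[Reference distributions]\label{as:ref}
$\{1-F_{ij}(t)\}/\bP(t)\to1$ uniformly in $i\ne j$ and $0\le t\le2\sqrt L$.
\end{assumption}

\begin{theorem}[Asymptotic control without a signal condition]\label{thm:asym}
Under Assumptions~\ref{as:bal}--\ref{as:ref}, BH applied to \eqref{eq:welch} satisfies, for
every $\epsilon>0$,
\[
\sup_{\mu}P\Bigl(dFDP>\frac\alpha2\Bigl(1+\frac{q_0}q\Bigr)+\epsilon\Bigr)\longrightarrow0 .
\]
Consequently \eqref{eq:target} holds up to $o(1)$, uniformly in $\mu$. If all means are equal,
the probability of making any rejection tends to zero.
\end{theorem}

Assumptions~\ref{as:bal}--\ref{as:ref} follow from Assumptions 1--3 of \citet{LLS}, which
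require more than $2+4r$ moments for $m=O(n^r)$. Thus Theorem~\ref{thm:asym} contains their
main theorem. For independent $p$-values, control of the false discovery proportion does
require signals \citep{LS}, and under the complete null BH rejects with probability exactly
$\alpha$. Pairwise comparisons behave differently because the smallest $p$-values arrive in
clusters, produced by rare extreme groups.

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:pfexact}
Rescale so that $\sigma=1$ and $1\le v_i\le\kappa$. Write $X_i=\bar X_i$, $S=\hat\sigma$, and
\[
d_{ij}=\sqrt{v_i+v_j},\qquad Z_{ij}=\frac{X_i-X_j}{d_{ij}},\qquad\theta_{ij}=\E Z_{ij}.
\]
Let $G$ be the upper tail of $t_\nu$, and put $t_r=G^{-1}(\tau_r)$ and $z_r=St_r$ for
$1\le r\le q$. The set of ordered pairs
\[
\cE=\{(i,j):i\ne j,\ \mu_i\le\mu_j\}
\]
has $q+q_0$ elements. For $z>0$, let $N(z)$ count all ordered pairs with $Z_{ij}\ge z$, and
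let $V(z)$ count those in $\cE$. Then $R$ is the largest $r$ with $N(z_r)\ge r$, or zero if
there is none. When $R\ge1$ we have $N(z_R)=R$ and $dFDP=V(z_R)/R$. Hence
\begin{equation}\label{eq:Gamma}
dFDR=\frac{\alpha}{2q}\sum_{e\in\cE}\Gamma_e,\qquad
\Gamma_e=\E\Bigl[\frac{\one\{R\ge1,\ T_e\ge t_R\}}{\tau_R}\Bigr].
\end{equation}

Since $\nu\ge m$, the event $\Omega_S=\{|S-1|\le L/\sqrt m\}$ holds w.o.p. Whenever we
condition on $S$, we take it in $\Omega_S$. From $G(t)=\E\bP(St)$ and
$\phi(t)/\bP(t)\le1+t$ we get
\begin{equation}\label{eq:tails}
G(t)=\bP(t)\{1+O(L^2/\sqrt m)\}\qquad(0\le t\le3\sqrt L).
\end{equation}
Thus $c\le t_r\le2\sqrt L$, and $\bP(z_r)=\tau_r\{1+O(L^2/\sqrt m)\}$ on $\Omega_S$.

We first locate the cutoff. Differentiating $\bP(z-y)+\bP(z+y)$ in $y$ gives
\[
M(z):=\frac{\E N(z)}{2q\bP(z)}
=1+\frac{\phi(z)}{q\bP(z)}\sum_{i<j}\int_0^{|\theta_{ij}|}e^{-y^2/2}\sinh(zy)\,dy .
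\]
Both $\phi(z)/\bP(z)$ and $\sinh(zy)/z$ increase with $z$, so
\begin{equation}\label{eq:star}
\{M(z)-1\}/z\ \text{ is nonnegative and nondecreasing.}
\end{equation}
Let $\zeta>0$ be the largest $z$ with $\alpha M(z)\le1$ and $\bP(z)\ge L^7/m$, and put
\[
h=\bP(\zeta),\qquad\omega=L^2(mh)^{-1/2}\le L^{-3/2}.
\]
If $h>L^7/m$, then $\alpha M(\zeta)=1$.

\begin{lemma}\label{lem:cutoff}
There is a constant $C_1$ such that w.o.p.\ $\tau_R\le h(1+C_1L\omega)$. If $h>L^7/m$, then
also $\tau_R\ge h(1-2C_1L\omega)$ w.o.p.
\end{lemma}

\begin{proof}
Condition on $S$. By Lemma~\ref{lem:chernoff}(ii), w.o.p.
\[
N(z_r)/r=\alpha M(z_r)\{1+O(\omega)\}\quad\text{for all $r$ with }\tau_r\ge h/2 .
\]
Choose a large constant $C_2$, and then $C_1$ much larger. If $\tau_r\ge h(1+C_1L\omega)$,
then $z_r\le\zeta(1-C_2\omega)$. By \eqref{eq:star}, $\alpha M(z_r)\le1-(1-\alpha)C_2\omega$,
and so $N(z_r)<r$.

If $\alpha M(\zeta)=1$, then $\E N(\zeta)\le q$ gives $h\le\alpha/2=\tau_q$. Hence there is an
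$r\le q$ with $1-2C_1L\omega\le\tau_r/h\le1-C_1L\omega$. For this $r$ we have
$z_r\ge\zeta(1+C_2\omega)$. Now \eqref{eq:star} gives
$\alpha M(z_r)\ge1+(1-\alpha)C_2\omega$, and so $N(z_r)\ge r$.
\end{proof}

\emph{The dense case, $h>m^{-1/4}$.} By Lemma~\ref{lem:cutoff}, and
Lemma~\ref{lem:chernoff}(ii) applied to each $V(z_r)$, w.o.p.
\begin{equation}\label{eq:dense}
dFDP=\frac\alpha{2q}\sum_{e\in\cE}\frac{\bP(z_R+|\theta_e|)}{\bP(z_R)}+O(\omega).
\end{equation}
A pair with $|\theta_{ij}|<1/L$ contributes at most $2h(1+o(1))$ to
$\E N(\zeta)=2qh/\alpha$. Since $\alpha<1$, at least $cqh$ pairs have $|\theta_{ij}|\ge1/L$.
Each gives a term in \eqref{eq:dense} of at most $e^{-z_R/L}\le1-c/L$, and no term exceeds
$1$. Therefore
\[
dFDR\le\frac\alpha2\Bigl(1+\frac{q_0}q\Bigr)-\frac{ch}{L}+O(\omega).
\]
This proves the theorem in the dense case, because $\omega\le L^2m^{-3/8}=o(h/L)$.

\emph{The sparse case, $h\le m^{-1/4}$.} This case includes the complete null. The theorem
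follows from \eqref{eq:Gamma} and the next lemma, proved in Section~\ref{sec:sparse}.

\begin{lemma}[Gain exceeds loss]\label{lem:sparse}
There is $\gamma>0$ such that, if $h\le m^{-1/4}$, then
\[
\sum_{e\in\cE}\Gamma_e\le q+q_0-m^{1-o(1)}h^{-1/2}+m^{1-\gamma+o(1)}h^{-1/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:asym}}
Let $\bar T_{ij}$ be \eqref{eq:welch} with $\mu_i-\mu_j$ subtracted from the numerator, and
let $\bar V(t)=\#\{(i,j)\in\cE:\bar T_{ij}\ge t\}$. Section~\ref{sec:ulln} proves the
following.

\begin{lemma}[One-sided uniform law of large numbers]\label{lem:ulln}
Under Assumptions~\ref{as:bal} and~\ref{as:mom}, uniformly in $\mu$,
\[
\sup_{0\le t\le2\sqrt L}\frac{\bar V(t)}{(q+q_0)\bP(t)}\le1+o_p(1).
\]
\end{lemma}

Fix $\epsilon>0$ with $(1+\epsilon)\alpha<1$. If $R\ge1$, define $t$ by
$\bP(t)=(1+\epsilon)\tau_R$. Then $0<t<2\sqrt L$, because $\bP(2\sqrt L)=o(m^{-2})$. By
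Assumption~\ref{as:ref}, $1-F_{ij}(t)>\tau_R$ for all pairs. Each directional error therefore
gives a pair $(i,j)\in\cE$ with $\bar T_{ij}\ge T_{ij}>t$. Thus
\[
dFDP\le\frac{\bar V(t)}R\le(1+\epsilon)(1+o_p(1))\,\frac\alpha2\Bigl(1+\frac{q_0}q\Bigr).
\]
This proves the first assertion, and the second follows because $dFDP\le1$. For the third,
note that $dFDP=\one\{R\ge1\}$ when all means are equal. \qed

\section{Proof of the gain and loss estimate}\label{sec:sparse}

We keep the notation of Section~\ref{sec:pfexact} and assume $h\le m^{-1/4}$. Put
$r_+=\lceil(2qh/\alpha)(1+2C_1L\omega)\rceil$. Put
$r_-=\lfloor(2qh/\alpha)(1-2C_1L\omega)\rfloor$ if $h>L^7/m$, and $r_-=0$ otherwise. By
Lemma~\ref{lem:cutoff}, w.o.p.
\begin{equation}\label{eq:window}
r_-\le R\quad\text{and}\quad R+\lceil\sqrt R\,\rceil\le r_+ .
\end{equation}
For either value of $r_-$,
\begin{equation}\label{eq:harm}
r_+\le Cm^2h,\qquad\sum_{r_-<r\le r_+}\frac1r\preceq(mh)^{-1/2}.
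\end{equation}
For $\varepsilon>0$ define the relaxed rejection count
\[
R^\varepsilon=\max\{1\le r\le r_+:N(z_r)\ge(1-\varepsilon)r\},\qquad\max\emptyset=0 .
\]
Note that $R\le R^\varepsilon$ whenever $R\le r_+$. We shall replace the denominator $\tau_R$
in \eqref{eq:Gamma} by $\tau_{R^\varepsilon}$. The modified terms are at most $1$, and many of
them are smaller (Lemma~\ref{lem:gain}). The cost of the replacement is controlled by
Lemma~\ref{lem:loss}.

\subsection{A large set of similar groups}
Sort the groups into \emph{cells} according to the value of
$(\lfloor\mu_i\rfloor,\lfloor Lv_i\rfloor)$.

\begin{lemma}\label{lem:cell}
There is a cell $B$ with $|B|\ge cmL^{-3/2}$. Translate all means by an integer so that those
of $B$ lie in $[0,1)$. Then, for a constant $\gamma\in(0,1/10)$,
\begin{equation}\label{eq:few}
\sum_{i=1}^mP(X_i\ge\sqrt L/4)\le m^{1-4\gamma}.
\end{equation}
\end{lemma}

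\begin{proof}
Let $z=\sqrt L/(9\sqrt{2\kappa})$. Since $h\le m^{-1/4}$, we have $\zeta\ge0.7\sqrt L>z$. Call
a pair \emph{distant} if $|\mu_i-\mu_j|\ge\sqrt L/9$. A distant pair has
$P(|Z_{ij}|\ge z)\ge1/2$, so there are at most
$2\E N(z)\le4q\bP(z)/\alpha\le m^{2-c}$ of them. Hence some $\mu_i$ has at least $m/2$ means
within distance $\sqrt L/9$. These groups occupy $O(L^{3/2})$ cells, which gives $B$.

After the translation, a group with $\mu_i\ge\sqrt L/8$ is distant from all of $B$. There are
thus at most $m^{2-c}/|B|$ such groups. Every other group has
$P(X_i\ge\sqrt L/4)\le m^{-1/(128\kappa)}$.
\end{proof}

Let $v$ be one of the $v_i$, $i\in B$, and put $x_r=z_r\sqrt{v/2}$. On $\Omega_S$, for
$1\le r\le r_+$ and $i,k\in B$,
\begin{equation}\label{eq:xr}
0.4\sqrt L\le x_r\le C\sqrt L,\qquad z_rd_{ik}=2x_r+o(1).
\end{equation}
Also $e^{-x_r^2/(2v)}=e^{-z_r^2/4}=L^{O(1)}\sqrt r/m$. So the density $f_i$ of $X_i$,
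$i\in B$, satisfies
\begin{equation}\label{eq:density}
f_i\bigl(\pm(x_r-y)\bigr)=\frac{\sqrt r}{m}\exp\Bigl\{\frac{yx_r}{v}+O(\sqrt L)\Bigr\},
\qquad|y|\le L^{1/4}.
\end{equation}
Put $D=L^{1/5}$. By \eqref{eq:density}, the expected number, given $S$, of $k\in B$ with
$X_k+x_r\in[D,D+1]$ is at least $L^3\sqrt r$. By Lemma~\ref{lem:chernoff}(i), w.o.p.
\begin{equation}\label{eq:reserve}
\#\{k\in B:X_k+x_r\in[D,D+1]\}\ge\sqrt r\quad\text{for all }1\le r\le r_+ .
\end{equation}

\subsection{The gain}
Put $\ell=L^{2/3}$. Then $\bP(c\ell)$ is negligible, while $e^{C\ell}=m^{o(1)}$. If
$\mu_b-\mu_a>\ell$, then $\Gamma_{(a,b)}\le P(Z_{ab}>0)/\tau_1$ is negligible. We may
therefore restrict attention to
\[
\cE'=\{(a,b)\in\cE:\mu_b-\mu_a\le\ell\}.
\]
Order each cell by increasing $v_i$, breaking ties arbitrarily, and let $j_i\ge1$ be the rank
of $i$ in its cell. The partners in $\cE'$ of a fixed group occupy $O(\ell L)$ cells, and the
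sum of $1/j_i$ over a cell is at most $1+L$. Hence
\begin{equation}\label{eq:ranks}
\sum_{(a,b)\in\cE'}\Bigl(\frac1{j_a}+\frac1{j_b}\Bigr)\preceq m .
\end{equation}

Fix $e=(a,b)\in\cE'$. Put $Y=(v_bX_a+v_aX_b)/d_{ab}^2$ and
$W=(Y-\E Y)/\sqrt{\operatorname{Var}Y}$. Then $W$ is standard normal and independent of
$(Z_e,S)$, and
\begin{equation}\label{eq:fibre}
X_a=Y+v_aZ_e/d_{ab},\qquad X_b=Y-v_bZ_e/d_{ab}.
\end{equation}
Moreover $\mu_a\le\E Y\le\mu_b$ and $1/2\le\operatorname{Var}Y\le v_a\wedge v_b$. Define
\[
J_a=\#\{i:v_i\le v_a,\ X_i\le X_a\},\qquad J_b=\#\{i:v_i\le v_b,\ X_i\ge X_b\}.
\]
Both counts are at least $1$.

Condition on $(X_a,X_b)$, and suppose that $Z_e>0$ and $|W|\le\ell$. Then
$X_a\ge Y\ge\mu_a-\sqrt{v_a}\,|W|$. At least $j_a-2$ groups $i\ne a,b$ in the cell of $a$ have
$v_i\le v_a$. They satisfy $X_i\le X_a$ independently, each with probability at least
$\bP(|W|+2)\succeq\phi(W)$. Therefore $J_a\succeq j_a\phi(W)$ w.o.p. Indeed, this follows from
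Lemma~\ref{lem:chernoff}(i) if $(j_a-2)\bP(|W|+2)\ge L^3$, and from $J_a\ge1$ otherwise. The
same argument applies to $J_b$. So there is a deterministic $\Lambda=m^{o(1)}$ such that, with
\[
\varepsilon_{e,w}=\frac{\Lambda}{\phi(w)}\Bigl(\frac1{j_a}+\frac1{j_b}\Bigr)\qquad(w\in\mathbb Z),
\]
we have w.o.p.
\begin{equation}\label{eq:J}
Z_e\le0\quad\text{or}\quad\frac1{J_a}+\frac1{J_b}\le\varepsilon_{e,\lfloor W\rfloor}.
\end{equation}
Let $R_e$ denote $R^\varepsilon$ with $\varepsilon=\varepsilon_{e,\lfloor W\rfloor}$. Let
$A_e$ be the intersection of $\{R\ge1,\ T_e\ge t_R\}$ with $\Omega_S$, $\{|W|\le\ell\}$,
\eqref{eq:window}, \eqref{eq:reserve} and \eqref{eq:J}. Then $\Gamma_e$ differs from
$\E[\one_{A_e}/\tau_R]$ by a negligible amount.

\begin{lemma}\label{lem:gain}
For every $e=(a,b)\in\cE'$ we have $\E[\one_{A_e}/\tau_{R_e}]\le1$. If $a,b\in B$, then
$1-\E[\one_{A_e}/\tau_{R_e}]\succeq r_+^{-1/2}$.
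\end{lemma}

\begin{proof}
We use the standard conditioning for a $t$-test, as in \citet{FL}. Put
$\bar Z=Z_e-\theta_e\ge Z_e$. Condition on $Y$, on $(X_k)_{k\ne a,b}$ and, if $\nu<\infty$, on
$\bar Z^2+\nu S^2$. This fixes $\varepsilon=\varepsilon_{e,\lfloor W\rfloor}$. The variable
$U=G(\bar Z/S)$ remains uniform on $(0,1)$, and the data become functions of its value $u$. As
$u$ decreases in $(0,1/2)$, $Z_e$ increases and $S$ does not increase. By \eqref{eq:fibre},
$X_a$ moves up and $X_b$ moves down.

Let $u'$ be any value at which $A_e$ occurs, and put $r=R(u')$ and $z=z_r(u')$. Then
$u'\le\tau_r<1/2$, and $N(z)$ counts exactly $r$ ordered pairs at $u'$. On passing to $u<u'$,
only pairs of the form $(k,a)$ or $(b,k)$ can leave this count. Suppose that $(k,a)$ is
counted at $u'$. Then so is $(k,i)$ for each of the $J_a$ indices $i$ defining $J_a$, because
$X_i\le X_a$ and $d_{ki}\le d_{ka}$. Hence at most $r/J_a$ pairs $(k,a)$ are counted at $u'$.
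Likewise, at most $r/J_b$ pairs $(b,k)$ are counted. By \eqref{eq:J}, at least
$(1-\varepsilon)r$ of the $r$ pairs survive. Since $z_r(u)\le z$, we obtain $R_e(u)\ge r$ for
all $u\le u'$, and so
\begin{equation}\label{eq:int}
\int_0^{u'}\frac{du}{\tau_{R_e(u)}}\le\frac{u'}{\tau_r}\le1 .
\end{equation}
Letting $u'$ tend to the supremum of the values at which $A_e$ occurs proves the first claim.

Now let $a,b\in B$ and $|W|\le1$. It suffices to improve the bound $1$ in \eqref{eq:int} to
$1-m^{-o(1)}r_+^{-1/2}$. If $Z_e(u')\ge z+1$, then $u'\le G(t_r+1/2)\le\tau_r/2$ by
\eqref{eq:tails} and $t_r\ge c\sqrt L$, and we are done.

Otherwise $z\le Z_e(u')<z+1$, so at $u'$ we have $X_a=x_r+O(1)$ and $X_b=-x_r+O(1)$. Here and
below $x_r$ is evaluated at $u'$. Put $u''=G(t_r+5D)$. As $|\theta_e|\le1$, we have $u''<u'$.
By \eqref{eq:tails},
\[
u''\ge\tau_re^{-O(D\sqrt L)}\succeq\tau_r .
\]
If $\nu<\infty$, then $S^2\{\nu+(\bar Z/S)^2\}$ is fixed. So in all cases
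$S(u'')=S(u')+O(L/m)$. Consequently, for $u\le u''$, we have $Z_e(u)\ge Z_e(u')+4D$ and hence
$X_a(u)\ge X_a(u')+2D$.

Take any $k$ counted in \eqref{eq:reserve} at $u'$. Then $k\ne a,b$, and
\[
X_a(u')-X_k=2x_r-D+O(1),\qquad X_a(u)-X_k\ge2x_r+D-O(1)\quad(u\le u'').
\]
By \eqref{eq:xr}, the pair $(a,k)$ is counted by $N(z)$ at $u$ but not at $u'$. With
$s=\lceil\sqrt r\,\rceil$, we conclude that at every $u\le u''$,
\[
N(z_{r+s})\ge N(z)\ge(1-\varepsilon)r+s\ge(1-\varepsilon)(r+s).
\]
Since $r+s\le r_+$ by \eqref{eq:window}, this gives $R_e(u)\ge r+s$. The integral in
\eqref{eq:int} is therefore at most
\[
1-u''\Bigl(\frac1{\tau_r}-\frac1{\tau_{r+s}}\Bigr)\le1-\frac{u''}{2\tau_r\sqrt r},
\]
as required.
\end{proof}

\subsection{The loss}
For particular data, $R^\varepsilon$ can be much larger than $R$. We show that this is
unlikely. A small upward shift of the largest sample means makes up the missing rejections,
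and by \eqref{eq:few} it hardly changes the law of the data.

\begin{lemma}\label{lem:loss}
Let $e\in\cE'$, $1\le r\le r_+$, $|w|\le\ell+1$ and $\varepsilon>0$ be deterministic. Put
$E=\{T_e\ge t_r,\ w\le W<w+1\}$. Up to a negligible additive term,
\[
P(E,\ R<r\le R^\varepsilon)\preceq\varepsilon\,m^{1/2-\gamma}\tau_r\phi(w).
\]
\end{lemma}

\begin{proof}
Since $\theta_e\le0$ and $W$ is independent of $T_e$, we have $P(E)\preceq\tau_r\phi(w)$. We
may thus assume that $\delta:=\varepsilon m^{1/2-\gamma}\le1$. Put
$\eta=\varepsilon m^{\gamma/2}=o(1)$. Choose a smooth nondecreasing function $\chi$ with
$\chi=0$ on $(-\infty,\sqrt L/4]$, $\chi=1$ on $[\sqrt L/4+1,\infty)$ and $\chi'\le2$. Let
$\Theta$ replace each $X_i$ by $X_i+\eta\chi(X_i)$ and leave $S$ unchanged. This map preserves
the order of the $X_i$ and decreases no distance between them. So it removes no pair from any
count $N(z)$.

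\emph{Step 1: $R\circ\Theta\ge R^\varepsilon$ w.o.p.} Condition on $S$ and fix
$1\le s\le r_+$. If $\varepsilon s<1$, then $N(z_s)\ge(1-\varepsilon)s$ already implies
$N(z_s)\ge s$. It therefore suffices to show that, when $\varepsilon s\ge1$, w.o.p.\ $\Theta$
adds at least $\varepsilon s$ pairs to $N(z_s)$. In this case $s\ge m^{2/5}$ and
$\eta s\ge m^{\gamma/2}$.

Split $B$ into two nearly equal parts $B_1,B_2$. Put
$I=\{i\in B_1:x_s\le X_i\le x_s+1\}$ and
\[
\xi_k=\#\{i\in I:X_k-\eta\le X_i-z_sd_{ik}<X_k\}\qquad(k\in B_2).
\]
If $i$ is counted by $\xi_k$, then \eqref{eq:xr} gives $X_k=-x_s+O(1)$, $\chi(X_k)=0$ and
$\chi(X_i)=1$. Hence $\Theta$ adds $(i,k)$ to $N(z_s)$, and it remains to bound $\sum_k\xi_k$
from below.

By \eqref{eq:density} and Lemma~\ref{lem:chernoff}(i), $|I|\succeq\sqrt s$ w.o.p. For each
$k$, the points $X_i-z_sd_{ik}$, $i\in I$, lie in a fixed interval of bounded length. Cover it
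by $O(1/\eta)=O(m^2)$ intervals of length $\eta$. The expected number of points in each is
$\preceq\eta\sqrt s$. So w.o.p.\ the values $(X_i)_{i\in B_1}$ are such that
$\xi_k\le\xi^*:=m^{o(1)}(1+\eta\sqrt s)$ for all $k$ and all values of $X_k$. Given such
values, the $\xi_k$ are independent. By \eqref{eq:density}, their sum has conditional mean
\[
\lambda\succeq|I|\,|B_2|\,\eta\sqrt s/m\succeq\eta s .
\]
As $\lambda/\xi^*\succeq\min(\eta s,\sqrt s)\ge m^{\gamma/2}$, Lemma~\ref{lem:chernoff}(i)
applied to the $\xi_k/\xi^*$ gives $\sum_k\xi_k\ge\lambda/2\ge\varepsilon s$ w.o.p.

\emph{Step 2: change of variables.} For any measurable set $H$ of data,
$P(\Theta H)=\E[\one_He^Q]$, where
\[
Q=\sum_i\Bigl\{\log\bigl(1+\eta\chi'(X_i)\bigr)-\frac{\eta\chi(X_i)(X_i-\mu_i)}{v_i}
-\frac{\eta^2\chi(X_i)^2}{2v_i}\Bigr\}.
\]
With $\psi_i=\chi'(X_i)-\chi(X_i)(X_i-\mu_i)/v_i$, we have
\[
Q\ge\eta\sum_i\psi_i-C\eta^2\,\#\{i:X_i\ge\sqrt L/4\}.
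\]
By \eqref{eq:few}, the last count is $\preceq m^{1-4\gamma}$ w.o.p. The $\psi_i$ are
independent, have mean zero by Gaussian integration by parts, and vanish unless
$X_i\ge\sqrt L/4$. The truncated variables $\psi_i\one\{|X_i-\mu_i|\le L\}$ equal the $\psi_i$
w.o.p. They have negligible means, are $O(L)$, and have total variance
$O(L^2m^{1-4\gamma})$. Bernstein's inequality gives $|\sum_i\psi_i|\preceq m^{1/2-2\gamma}$
w.o.p. Since $\eta m^{1/2-2\gamma}=\delta m^{-\gamma/2}$, it follows that $Q\ge-\delta$ w.o.p.
Hence, uniformly in $H$ and up to a negligible term,
\begin{equation}\label{eq:cov}
P(H)\le P(\Theta H)+\delta P(H).
\end{equation}

\emph{Step 3: conclusion.} Take
$H=E\cap\{R^\varepsilon\ge r\}\cap\{R\circ\Theta\ge R^\varepsilon\}$. The map $\Theta$
preserves the inequality $T_e\ge t_r$ and raises $W$ by an amount in $[0,2\eta]$. Thus
$\Theta H\subset(E\cap\{R\ge r\})\cup E'$, where
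\[
E'=\{T_e\ge t_r,\ w+1\le W<w+1+2\eta\},\qquad P(E')\preceq\eta\tau_r\phi(w).
\]
By Step 1 and \eqref{eq:cov}, up to a negligible term,
\[
P(E,\ R^\varepsilon\ge r)-P(E,\ R\ge r)\le P(E')+\delta P(E)\preceq\delta\tau_r\phi(w).
\]
Since $R\le R^\varepsilon$ w.o.p., this proves the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sparse}}
On $A_e$ we have $r_-\vee1\le R\le R_e\le r_+$, and $T_e\ge t_r$ for every $r>R$. Also
$1/\tau_{r-1}-1/\tau_r\le2/(r\tau_r)$ for $r\ge2$. Telescoping, on $A_e$,
\[
\frac1{\tau_R}-\frac1{\tau_{R_e}}
\le\sum_{r_-<r\le r_+}\frac{2}{r\tau_r}\one\{T_e\ge t_r,\ R<r\le R_e\}.
\]
Split according to the $O(\ell)$ possible values $w$ of $\lfloor W\rfloor$, and apply
Lemma~\ref{lem:loss} with $\varepsilon=\varepsilon_{e,w}$. The factors $\tau_r$ and $\phi(w)$
cancel. By \eqref{eq:harm} and \eqref{eq:ranks},
\begin{align*}
\sum_{e\in\cE'}\E\Bigl[\one_{A_e}\Bigl(\frac1{\tau_R}-\frac1{\tau_{R_e}}\Bigr)\Bigr]
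&\preceq m^{1/2-\gamma}\sum_{r_-<r\le r_+}\frac1r
\sum_{(a,b)\in\cE'}\Bigl(\frac1{j_a}+\frac1{j_b}\Bigr)\\
&\preceq m^{1-\gamma}h^{-1/2}.
\end{align*}
On the other hand, at least $\binom{|B|}2\succeq m^2$ elements of $\cE'$ have both indices in
$B$. By Lemma~\ref{lem:gain} and \eqref{eq:harm},
\[
q+q_0-\sum_{e\in\cE'}\E\Bigl[\frac{\one_{A_e}}{\tau_{R_e}}\Bigr]
\succeq m^2r_+^{-1/2}\succeq mh^{-1/2}.
\]
The terms discarded along the way have a negligible sum, so these two bounds prove the lemma.
\qed

\section{Proof of the one-sided uniform law of large numbers}\label{sec:ulln}

We now work under Assumptions~\ref{as:bal} and~\ref{as:mom}. \citet{LLS}, following
\citet{LS}, apply Chebyshev's inequality on a grid of thresholds and reach $t=\sqrt{2L}$. To
reach $2\sqrt L$, and thereby cover every possible BH cutoff, we first set the extreme groups
aside.

Let $T_i=\sqrt{n_i}(\bar X_i-\mu_i)/\hat\sigma_i$. These variables are independent, and
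\begin{equation}\label{eq:rot}
\bar T_{ik}=\lambda_{ik}T_i-\lambda_{ki}T_k,\qquad
\lambda_{ik}=\Bigl(\frac{\hat\sigma_i^2/n_i}{\hat\sigma_i^2/n_i+\hat\sigma_k^2/n_k}\Bigr)^{1/2},
\qquad\bar T_{ik}^2\le T_i^2+T_k^2 .
\end{equation}
Put $x=\sqrt{2L-6\log L}$, so that $e^{x^2/2}=m/L^3$. Call group $i$ \emph{extreme} if
$|T_i|>x$. Write $\bar V=V_1+V_2$, where $V_1$ counts the pairs with no extreme member.

\subsection{Pairs with no extreme member}
By Lemma~\ref{lem:md}, $\E V_1(t)\le(1+o(1))(q+q_0)\bP(t)$. By \eqref{eq:rot}, $V_1(t)=0$ if
$t^2>2x^2$, so let $t^2\le2x^2$. Disjoint pairs contribute independent indicators. Suppose
that the pairs $e$ and $e'$ share exactly one index, and let $k$ be the other index of $e'$.
If $e'$ is counted by $V_1(t)$, then $T_k^2\ge t^2-x^2$. This event is independent of the data
for $e$, and has probability at most $3e^{(x^2-t^2)/2}$ by Lemma~\ref{lem:md}. Hence
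\[
\operatorname{Var}V_1(t)\le Cm^2\bP(t)\bigl\{1+me^{(x^2-t^2)/2}\bigr\}
\le CL^{-5/2}\{m^2\bP(t)\}^2 .
\]
The last step uses $me^{(x^2-t^2)/2}\ge L^3$ and $e^{-t^2/2}\le C\sqrt L\,\bP(t)$.

Given $\epsilon>0$, take a grid of $O_\epsilon(L)$ points in $[0,2\sqrt L]$, including the
endpoints, such that $\bP$ changes by a factor of at most $1+\epsilon$ between neighbours.
Apply Chebyshev's inequality at each grid point. The total failure probability is
$O_\epsilon(L^{-3/2})$. As $V_1$ is monotone and $\epsilon$ is arbitrary,
\begin{equation}\label{eq:V1}
\sup_{0\le t\le2\sqrt L}\frac{V_1(t)}{(q+q_0)\bP(t)}\le1+o_p(1).
\end{equation}

\subsection{Pairs with an extreme member}
By Lemma~\ref{lem:md}, $P(|T_i|\ge y)\le3\bP(y)$ for $0\le y\le2\sqrt L$. In particular,
$\max_i|T_i|\le\sqrt{2L}$ with probability $1-O(L^{-1/2})$. Integration by parts gives
\[
\E\bigl[e^{T_i^2/2};\ x<|T_i|\le\sqrt{2L}\bigr]
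\le3e^{x^2/2}\bP(x)+3\int_x^{\sqrt{2L}}ye^{y^2/2}\bP(y)\,dy
=O\Bigl(\frac{\log L}{\sqrt L}\Bigr).
\]
Therefore
\begin{equation}\label{eq:ext}
\sum_{i\text{ extreme}}e^{T_i^2/2}=o_p(m).
\end{equation}
Lemma~\ref{lem:daniels}, applied to the variables $3\bP(|T_k|\wedge2\sqrt L)$, gives
\[
\rho:=\sup_{0\le y\le2\sqrt L}\frac{\#\{k:|T_k|\ge y\}}{m\bP(y)}=O_p(1).
\]
Taking $y=0$ shows that $\rho\ge2$. By Lemma~\ref{lem:var} and Assumption~\ref{as:bal}, there
is a constant $\lambda_0<1$ such that, with probability tending to one,
$\lambda_{ik}\le\lambda_0$ for every extreme $i$ and every $k\ne i$. We claim that on this
event, for every extreme $i$,
\begin{equation}\label{eq:degree}
\#\{k\ne i:|\bar T_{ik}|\ge t\}\le C\rho\,m\,e^{T_i^2/2}\bP(t)\qquad(0\le t\le2\sqrt L).
\end{equation}

Choose $c_0\in(0,1)$ with $\lambda_0(1+c_0)\le1-c_0$. If $|T_i|>(1+c_0)t$, then
$e^{T_i^2/2}\bP(t)\ge e^{T_i^2/2}\bP(|T_i|/(1+c_0))\ge1$, because $|T_i|>x\to\infty$. In this
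case \eqref{eq:degree} is trivial. Otherwise $t\ge1$, and by \eqref{eq:rot},
$|\bar T_{ik}|\ge t$ implies
\[
|T_k|\ge y:=\max\bigl\{c_0t,\ \sqrt{(t^2-T_i^2)\vee0}\,\bigr\}.
\]
Here $y\le t$ and $\bP(y)\le e^{(T_i^2-t^2)/2}/(c_0t)\le Ce^{T_i^2/2}\bP(t)$, which proves
\eqref{eq:degree}.

Summing \eqref{eq:degree} and using \eqref{eq:ext}, we find that
$V_2(t)/\{m^2\bP(t)\}=o_p(1)$ uniformly in $0\le t\le2\sqrt L$. Together with \eqref{eq:V1},
this proves Lemma~\ref{lem:ulln}. \qed

\section{Two examples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(i)]
Let $k=\lfloor m^{9/10}\rfloor$. Set $k$ means equal to $m$, set
$\lfloor\sqrt p\,(m-k)\rfloor$ means equal to zero, and let the others be distinct points of
$(0,1/m)$. Then $q_0/q\to p$. Since $2qh/\alpha\ge\E N(\zeta)\ge k(m-k)/2$, we have
$h\ge cm^{-1/10}$, and \eqref{eq:dense} applies. All but $o(q)$ of its terms have
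$|\theta_e|\le1/m$, and these tend to $1$ uniformly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(ii)]
Here $m$ is fixed. Take $\mu_1=\mu_2=0$ and $\mu_3=\Delta/\sqrt2$. Let the remaining means and
their mutual distances tend to infinity. It suffices to prove strict inequality in the limit,
where every $p$-value involving a group $i\ge4$ is zero. We have $q_0=1$, and
$FDR=(\alpha/q)\Gamma_{(1,2)}$ by symmetry.

Put $Z=Z_{12}$ and $Y=\sqrt2\{X_3-(X_1+X_2)/2\}$. Then $Y\sim N(\Delta,3)$ is independent of
$Z$, and $Z_{31}=(Y-Z)/2$, $Z_{32}=(Y+Z)/2$. Suppose that $Y\ge3t_{q-2}$ and $Z\ge t_q$. Then
$Z_{32}\ge t_{q-2}$. If $|Y-Z|\ge2t_q$, then $R=q$. Otherwise $Z\ge t_{q-2}$ and $R=q-1$. In
both cases $H_{12}$ is rejected. With $b=1/\tau_{q-1}-1/\tau_q>0$, this gives
\begin{align*}
\Gamma_{(1,2)}-1&\ge b\,P(|Y-Z|<2t_q)-(1+b)P(Y<3t_{q-2})\\
&=e^{-\Delta^2/8+O(\Delta)}-e^{-\Delta^2/6+O(\Delta)},
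\end{align*}
where the implied constants may depend on $m$. This is positive for large $\Delta$.
\end{proof}

\section{Discussion}\label{sec:disc}

The natural conjecture is that \eqref{eq:target} holds in the normal model for every $m$ and
every design. We have not proved this. Theorem~\ref{thm:exact} leaves finitely many values of
$m$ for each $(\alpha,\kappa)$. Its proof compares a small power of $m$ with factors
$m^{o(1)}$, so the value of $m_0$ it would yield is far beyond the sizes met in practice.

The second example shows that $\Gamma_e\le1$ can fail for every $m\ge3$, even with equal known
variances. A proof of the full conjecture therefore cannot bound each term of
\eqref{eq:Gamma} by $1$, as the positive dependence argument does. It must offset the excess
of some pairs against the deficit of others. Lemma~\ref{lem:sparse} does this with the help of
many similar groups, which are not available when $m$ is small.

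\appendix

\section{Bounds for the sample variances}

\begin{lemma}\label{lem:var}
Let Assumption~\ref{as:mom} hold, and let $T_i$ and $x$ be as in Section~\ref{sec:ulln}. There
are constants $c,C_0>0$ such that, with probability tending to one,
$\hat\sigma_i\ge c\sigma_i$ for all $i$, and $\hat\sigma_i\le C_0\sigma_i$ for all $i$ with
$x<|T_i|\le\sqrt{2L}$.
\end{lemma}

\begin{proof}
We show that each group fails with probability $o(1/m)$. Standardize so that $\mu_i=0$ and
$\sigma_i=1$. First,
\[
(n_i-1)\hat\sigma_i^2\ge\frac12\sum_{k\le n_i/2}(X_{2k,i}-X_{2k-1,i})^2 .
\]
These squares are independent, with mean $2$ and bounded moments of order $1+\beta/2$. By
H\"older's inequality, each exceeds $1$ with probability bounded away from zero. A binomial
tail bound gives $P(\hat\sigma_i<c)\le e^{-cn_i}=o(1/m)$ for small $c$.

Next let $J$ be the number of observations with $|X_{ki}|>\sqrt{n_i}/x$. Since
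$\E J\le Kx^{2+\beta}n_i^{-\beta/2}\le1$, we have $P(J\ge j)\le1/j!$, and so
$P(J>x^2/8)=o(1/m)$. Suppose that $J\le x^2/8$, $x<|T_i|\le\sqrt{2L}$ and
$\hat\sigma_i>C_0$. Then
\[
\Bigl|\sum_kX_{ki}\Bigr|\ge x\sqrt{n_i}\,\hat\sigma_i,\qquad
\sum_kX_{ki}^2=\hat\sigma_i^2(n_i-1+T_i^2)\le2n_i\hat\sigma_i^2 .
\]
By the Cauchy--Schwarz inequality, the $J$ large observations contribute at most
$x\sqrt{n_i}\,\hat\sigma_i/2$ to the first sum. Thus
$\Sigma=\sum_kX_{ki}\one\{|X_{ki}|\le\sqrt{n_i}/x\}$ satisfies
$|\Sigma|\ge C_0x\sqrt{n_i}/2$. But $|\E\Sigma|\le x\sqrt{n_i}$ and
$\operatorname{Var}\Sigma\le n_i$. By Bernstein's inequality, for large $C_0$ this event has
probability at most $2e^{-cC_0x^2}=o(1/m)$.
\end{proof}

\section{Technical lemmas}\label{app:tech}

\begin{lemma}[\citealp{Hoe,Jan}]\label{lem:chernoff}
\leavevmode
\begin{enumerate}
\item[(i)] If $\xi$ is a sum of independent $[0,1]$-valued variables, then w.o.p.\
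$|\xi-\E\xi|\le L\sqrt{\E\xi}+L^2$.
\item[(ii)] If $X_1,\dots,X_m$ are independent and $\xi=\sum_{i<j}g_{ij}(X_i,X_j)$ with
$0\le g_{ij}\le1$, then w.o.p.\ $|\xi-\E\xi|\le L\sqrt{m\E\xi}+mL^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Chernoff bound that follows from $\E e^{s\xi}\le\exp\{(e^s-1)\E\xi\}$,
$s\in\mathbb R$. The failure probability is at most $2e^{-L^2/4}$. For (ii), group the pairs
by the residue of $i+j$ modulo $m$. The terms within each group are independent. By H\"older's
inequality, $\xi/m$ satisfies the same bound on its moment generating function.
\end{proof}

\begin{lemma}[\citealp{JSW,CSZ}]\label{lem:md}
Under Assumptions~\ref{as:bal} and~\ref{as:mom}, uniformly in $i\ne j$ and
$0\le t\le2\sqrt L$,
\[
P(\pm T_i\ge t)=(1+o(1))\bP(t),\qquad P(\bar T_{ij}\ge t)=(1+o(1))\bP(t).
\]
\end{lemma}

These are the Cram\'er-type moderate deviation theorems for one-sample and two-sample
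$t$-statistics with bounded standardized moments of order $2+\beta$. They hold for
$0\le t=o(n^{\beta/(4+2\beta)})$, a range that contains $[0,2\sqrt L]$ by
Assumption~\ref{as:mom}. The two-sample result is restated in \citet[Lemma C.1]{LLS}.

\begin{lemma}[\citealp{Dan}]\label{lem:daniels}
Let $U_1,\dots,U_m$ be independent, with $P(U_k\le u)\le u$ for all $u>0$. Then, for
$\lambda>1$,
\[
P\Bigl(\sup_{u>0}\frac{\#\{k:U_k\le u\}}{mu}\ge\lambda\Bigr)\le\frac1\lambda .
\]
\end{lemma}

Daniels' theorem gives equality for uniform variables, and the stated form follows by
stochastic domination.

\end{document}
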